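\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A min--max theorem for non-negative sums and intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A(n,k,\gamma)$ be the least number of non-negative $k$-sums of $n$ reals with non-negative total, each of which lies in at least $\gamma$ negative $k$-sums. Let $I(n,k,\gamma)$ be the largest size of an intersecting family of $k$-subsets of an $n$-set in which each point is missed by at least $\gamma$ members. We prove that
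\[A(n,k,\gamma)+I(n,k,\gamma)=2\binom{n-1}{k-1}\]
for all the values of $\gamma$ in Frankl's degree theorem, provided that $n/k$ is at least $\exp((1+\eps)\sqrt{\log k})$ and at least a constant depending on $\eps$. The threshold is sharp: the statement is false with $1-\eps$ in place of $1+\eps$. This gives a precise form to the min--max correspondence between the Manickam--Mikl\'os--Singhi and Erd\H{o}s--Ko--Rado problems suggested by Tyomkyn.
\end{abstract}

\section{Introduction}

We write $[a,b]$ for the set of integers from $a$ to $b$, $[n]$ for $[1,n]$, and $W^{(k)}$ for the family of $k$-subsets of $W$. The set $\{i\}\cup U$ is abbreviated to $i+U$. The \emph{density} in $W$ of a family of $t$-sets is the proportion of $W^{(t)}$ that it contains. Given reals $x_1,\dots,x_n$, we put $x(W)=\sum_{i\in W}x_i$ and call $W$ negative or non-negative according to the sign of $x(W)$. Logarithms are natural, and the upper entry of a binomial coefficient may be real.

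If $x([n])\ge0$, how few of the $k$-sets can be non-negative? Manickam and Mikl\'os~\cite{MM} and Manickam and Singhi~\cite{MS} conjectured that for $n\ge 4k$ the answer is $\binom{n-1}{k-1}$, the size of a star. Tyomkyn~\cite{Ty} proved this for $n>k(4e\log k)^k$, Alon, Huang and Sudakov~\cite{AHS} for $n\ge33k^2$, and Pokrovskiy~\cite{Po} for $n\ge10^{46}k$. The conjecture was recently settled by Fan and Chen~\cite{FC}, by Iarovikova, Kupavskii and Tian~\cite{IKT} and by Wen and Lv~\cite{WL}. The range has since been extended to $n>10k/3$ in~\cite{Sharp}.

By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, the same number is the \emph{largest} size of an intersecting family in $[n]^{(k)}$. Tyomkyn~\cite{Ty} pointed out that no translation between the two problems was known, and suggested that they might be linked by a min--max correspondence. To test this, we force both problems away from the star by the same amount.

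\begin{itemize}
\item $A(n,k,\gamma)$ is the least number of non-negative $k$-sets, given that $x([n])\ge0$ and every index lies in at least $\gamma$ negative $k$-sets.
\item $I(n,k,\gamma)$ is the largest size of an intersecting family in $[n]^{(k)}$ in which every point is missed by at least $\gamma$ members, that is, whose \emph{diversity} is at least $\gamma$.
\end{itemize}

The first quantity has a second meaning. By Ruci\'nski's duality observation (see~\cite{AHS}), $\binom nk-A(n,k,\gamma)$ is the largest number of edges in a $k$-graph on $n$ vertices with minimum degree at least $\gamma$ and no perfect fractional matching.

The function $I$ is well understood. For real $j\in[3,k]$ put
\[\gamma_j=\binom{n-j-1}{n-k-1},\qquad e_j=\binom{n-j-1}{k-1}-\gamma_j .\]
The following is Frankl's degree theorem~\cite{Fr}, in the stronger form due to Kupavskii and Zakharov~\cite{KZ}. The case $j=k$ is the Hilton--Milner theorem~\cite{HM}.

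\begin{theorem}\label{thm:frankl}
If $n>2k$ and $3\le j\le k$, then $I(n,k,\gamma_j)\le\binom{n-1}{k-1}-e_j$.
\end{theorem}

Much less is known about $A$. Alon, Huang and Sudakov~\cite{AHS} showed that $A(n,k,1)=\binom{n-1}{k-1}+e_k$ for $n>500k^2$, and Wen and Lv~\cite{WL} extended this to $n\ge100k$, $k\ge4$. Fan and Chen~\cite{FC} obtained a linear stability theorem. Thus for $\gamma=0$ and $\gamma=1$ we have
\begin{equation}\label{eq:minmax}
A(n,k,\gamma)+I(n,k,\gamma)=2\binom{n-1}{k-1}.
\end{equation}

We show that \eqref{eq:minmax} holds along the whole of Frankl's sequence of extremal families. Unlike the cases $\gamma=0$ and $\gamma=1$, this is not true throughout the linear range. The threshold lies at $\log(n/k)\sim\sqrt{\log k}$, and its constant comes from the $1/e$ in Feige's inequality. We say nothing about the minimum for $2k<n\le10k/3$, which is the subject of a conjecture of Ahlswede and Khachatrian~\cite{AK}.

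\section{Main result}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ such that the following hold for all $k\ge3$ and $n\ge Ck$.
\begin{itemize}
\item[(a)] If $n\ge k\exp((1+\eps)\sqrt{\log k})$, then for every real $j\in[3,k]$,
\[A(n,k,\gamma_j)\ge\binom{n-1}{k-1}+e_j .\]
For integer $j$ there is equality, and \eqref{eq:minmax} holds with $\gamma=\gamma_j$.
\item[(b)] If $n\ge k^2$, then \eqref{eq:minmax} holds for every integer $1\le\gamma\le\binom{n-3}{k-2}$.
\item[(c)] With no further condition on $n$, for every real $j\in[3,k]$,
\[A(n,k,\gamma_j)\ge\binom{n-1}{k-1}+k^{-(1+\eps)/\log(n/k)}\,e_j .\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\eps>0$ and let $k$ be large enough in terms of $\eps$. If $4k\le n\le k\exp((1-\eps)\sqrt{\log k})$, then there is an integer $j\in[3,k]$ with
\[A(n,k,\gamma_j)+I(n,k,\gamma_j)<2\binom{n-1}{k-1}.\]
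\end{theorem}

We begin with the easy case of two positive numbers, where the correspondence is an explicit construction. We then prove that further positive numbers gain at least as many non-negative sets as they lose.

From now on $x_1\ge\dots\ge x_n$, $x([n])\ge0$, and
\[t=k-1,\qquad \ell=n-k-1,\qquad Z=[3,n],\qquad \Gamma=\binom{n-3}{\ell}=\binom{n-3}{k-2}.\]
Note that $|Z|=\ell+t$. Put
\[\cA=\{T\in[2,n]^{(t)}:x(1+T)<0\},\qquad \cB=\{V\in[2,n]^{(k)}:x(V)\ge0\}.\]
The number of non-negative $k$-sets is $\binom{n-1}{k-1}+|\cB|-|\cA|$. Since $x_1$ is largest, every index lies in at least $\gamma$ negative $k$-sets if and only if $|\cA|\ge\gamma$.

\subsection{Two positive numbers}

Let $\partial(a)$ be the number of $t$-sets contained in at least one of the first $a$ $\ell$-sets in colex order. The Kruskal--Katona theorem~\cite{Kr,Ka} says that any $a$ distinct $\ell$-sets contain at least $\partial(a)$ $t$-sets between them. For integer $m\ge\ell$ we have $\partial(\binom m\ell)=\binom mt$. In particular $\partial(\gamma_j)-\gamma_j=e_j$ for integer $j$.

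\begin{lemma}\label{lem:mirror}
For every integer $1\le a\le\Gamma$,
\[A(n,k,a)\le\binom{n-1}{k-1}+\partial(a)-a,\qquad I(n,k,a)\ge\binom{n-1}{k-1}-\partial(a)+a .\]
\end{lemma}

\begin{proof}
Suppose that $x([n])=0$ and $x_2>0>x_3$. Then $\cA\subset Z^{(t)}$, and every member of $\cB$ contains $2$. Let $\cM$ consist of all $k$-sets containing both $1$ and $2$, together with
\[\{2+T: T\in Z^{(t)},\ x(1+T)<0\}\cup\{1+U:U\in Z^{(t)},\ x(2+U)<0\}.\]
If $1+T$ and $2+U$ were negative and disjoint, the total would be negative. So $\cM$ is intersecting, and
\[|\cM|=\binom{n-1}{k-1}-|\cB|+|\cA|.\]
Exactly $|\cA|$ members of $\cM$ miss $1$. The sets $1+T$ with $T\in\cA$ lie in $\cM$ and miss $2$. For $i\ge3$ we get $|\cA|$ members missing $i$ from the sets $2+T$, by replacing $i$ with $1$ wherever it occurs. Hence $\cM$ has diversity $|\cA|$.

It remains to arrange that $|\cA|=a$ and $|\cB|=\partial(a)$. Let $\cC$ be the first $a$ members of $Z^{(\ell)}$ in colex order, and let $F_0$ be the last of them. Put $x_i=-2^i$ for $i\in Z$ and $x_2=\frac12-x(F_0)$, and choose $x_1$ to make the total zero. As $a\le\Gamma$, we have $n\notin F_0$, so $x_1>x_2$. Now $T\in\cA$ if and only if $Z\setminus T\in\cC$.

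For $U\in Z^{(t)}$, the set $2+U$ is non-negative if and only if $x(U)\ge x(F_0)$. This is clearly true of subsets of members of $\cC$. Conversely, suppose that it holds and $U\not\subset F_0$. The largest element $i$ of $U\triangle F_0$ lies in $F_0$, and $[3,i-1]\not\subset F_0$. So $U$ extends to an $\ell$-subset of $[3,i-1]\cup(F_0\cap[i+1,n])$, and this subset precedes $F_0$. Thus $|\cB|=\partial(a)$.
\end{proof}

\subsection{Four lemmas}

Fix $0<\eps\le1$ and put
\[p=\frac kn,\qquad L=\log\frac nk,\qquad s=\Big\lceil\frac1{pL^5}\Big\rceil,\]
\[\Lambda=\max\Big\{\log k,\frac{L^2}{(1+\eps)^2}\Big\},\qquad b=\frac{L}{(1+\eps)\Lambda}.\]
Until the end of the proof of Theorem~\ref{thm:main}, asymptotic notation refers to $L\to\infty$ and is uniform in everything except $\eps$. Note that $b\le(1+\eps)/L$ and $\log n=O(\Lambda)$. We use $H$ for entropy, and $H(y)=-y\log y-(1-y)\log(1-y)$ for $0\le y\le1$.

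For $i\ge2$ let
\[\cG_i=\{U\in[i+1,n]^{(t)}:x(i+U)\ge0\}.\]
Then
\[|\cB|=\sum_{i\ge2}|\cG_i|,\qquad \cG_2\supset\cG_3\supset\cdots,\qquad \cA\cap\cG_2=\emptyset .\]
As in~\cite{Ty}, this nesting lets one useful element $x_s$ supply many non-negative sets.

Put $g_2=g_3=1-L^{-2}$ and $g_s=1/e-L^{-1/2}$. For $i\in\{2,3,s\}$, say that a set $W$ has \emph{type $i$} if $\cG_i$ has density at least $g_i$ in $W$.

The first lemma rests on Feige's inequality, which was conjectured in~\cite{Fe} and proved in~\cite{FHW,NW} (see also~\cite{Li}). It states that independent non-negative random variables $X_1,\dots,X_t$ of mean at most $1$ satisfy $\Prob(\sum X_i<t+1)\ge1/e$. A weaker version was first applied to non-negative sums in~\cite{AHS}.

\begin{lemma}\label{lem:type}
Let $i\in\{2,3\}$. Every non-negative set $W\subset[i,n]$ with $|W|\ge n-2k$ has type $i$ or type $s$.
\end{lemma}

\begin{proof}
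Let $W'=W\setminus[s]$ and $w=|W'|$. A random $t$-subset of $W$ meets $[s]$ with probability $O(L^{-5})$, so it is enough to study a uniform $U\in W'^{(t)}$. We have $x_i\ge0$. If $x_i=0$, then all entries of $W$ vanish and $W$ has type $i$. Assume that $x_i>0$. Since $x(W')\ge-sx_i$,
\begin{equation}\label{eq:drift}
\E\, x(U)\ge-O(L^{-5})x_i .
\end{equation}

Let $\theta$ be the $\lceil w/t\rceil$-th smallest entry of $W'$. Write $x_v=y_v-z_v$, where $y_v=\max\{x_v,\theta\}$. Regard $x,y,z$ as random variables on $W'$ with the uniform measure, and put
\[\sigma^2=t\Var y,\qquad\beta=t\,\E z,\qquad\omega=\sigma+\beta .\]
We have $\Prob(z>0)<1/t\le\Prob(y=\theta)$. The second inequality gives $\sigma\ge\E y-\theta$.

Suppose first that $\omega\le L^{-3}x_i$. Then $\E|x(U)-\E x(U)|\le\sigma+2\beta\le 2L^{-3}x_i$. By \eqref{eq:drift} and Markov's inequality, $\Prob(x(U)<-x_i)=O(L^{-3})$. So $W$ has type $i$.

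Now suppose that $\omega>L^{-3}x_i$. We shall tilt the measure slightly to make the mean positive. Consider the probability density
\[\rho=1+\frac1L\Big(\frac{y-\E y}{\sigma}+\Prob(z>0)-\one_{z>0}\Big)\ge1-\frac2L ,\]
with the term $(y-\E y)/\sigma$ omitted if $\sigma=0$. The variables $y$, $-z$ and $-\one_{z>0}$ are non-decreasing functions of $x$, so their pairwise covariances are non-negative. Hence $t\Cov(\rho,x)\ge(\sigma+\beta/2)/L$. By \eqref{eq:drift}, the mean $\mu$ of $x$ under $\rho$ satisfies $t\mu\ge\omega/(3L)$.

Let $Y$ be the sum of $t$ independent samples of $x$. If they are drawn according to $\rho$, then Feige's inequality, applied to the non-negative variables $x_s-x$ after scaling, gives $Y\ge(t+1)\mu-x_s$ with probability at least $1/e$. Since $\E(\rho-1)^2\le4/(tL^2)$, the $t$-fold products of the tilted and uniform measures have $\chi^2$-divergence $O(L^{-2})$. Their total variation distance is therefore $O(1/L)$. So for uniform samples,
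\begin{equation}\label{eq:feige}
\Prob\big(Y\ge\omega/(3L)-x_s\big)\ge1/e-O(1/L).
\end{equation}

To pass to sampling without replacement, list the distinct indices drawn. Extend the list by random unused indices to $u_1,\dots,u_t$, and let $c_h$ be the number of times $u_h$ was drawn. The list is uniformly distributed and independent of $(c_h)$. With $U=\{u_1,\dots,u_t\}$ we have
\[Y-x(U)=\sum_h(c_h-1)y_{u_h}-\sum_h(c_h-1)z_{u_h}.\]
Here $\sum(c_h-1)=0$ and $\E\sum(c_h-1)^2=t(t-1)/w$. Thus the first sum has second moment $\sigma^2(t-1)/(w-1)=O(p\omega^2)$, and the second sum is non-zero with probability at most $t/w=O(p)$. It follows that $|Y-x(U)|\le\omega/(3L)$ with probability $1-O(pL^2)$. By \eqref{eq:feige}, $W$ has type $s$.
\end{proof}

The next lemma passes from subsets of a set to the set itself.

\begin{lemma}\label{lem:mix}
Let $F\subset[n]$ with $|F|\ge\ell$, and let $i\in\{2,3,s\}$. Suppose that $F\setminus U$ has type $i$ for a proportion at least $\phi>0$ of the sets $U\in F^{(t)}$. Then $\cG_i$ has density at least $c_i\phi^{O(pL)}$ in $F$, where $c_2=c_3=1-o(1/L)$ and $c_s=1/e-o(1)$.
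\end{lemma}

\begin{proof}
Write $g=g_i$, and let $g'$ be the density of $\cG_i$ in $F$. We may assume that $g'<g$. Cut a random ordering of $F$ into consecutive $t$-sets $U_0,U_1,\dots,U_M$, with $M\ge1/(2p)$, ignoring what is left over. Let $Y$ count the $h\in[M]$ with $U_h\in\cG_i$.

If the entries with index at most $i$ are replaced by a very negative number, then $U_h\in\cG_i$ becomes an increasing event in the entries of $U_h$. A randomly permuted list is negatively associated~\cite{JP}. So non-negative increasing functions of disjoint blocks satisfy $\E\prod f_h\le\prod\E f_h$. Conditioning on $U_0$ and using Jensen's inequality, we obtain for every $\lambda\ge0$
\[\phi e^{\lambda gM}\le\E e^{\lambda Y}\le(1-g'+g'e^\lambda)^M .\]
Optimising over $\lambda$ gives
\[g\log\frac g{g'}+(1-g)\log\frac{1-g}{1-g'}\le\delta:=2p\log\frac1\phi .\]
In particular $\log(1/g')\le(\delta+H(g))/g$. This settles $i=2,3$, where $H(g)=o(1/L)$. If $i=s$ and $\delta>1/L$, it gives $\log(1/g')=O(L\delta)$. If $i=s$ and $\delta\le1/L$, Pinsker's inequality gives $g'\ge g-o(1)$.
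\end{proof}

We also need two versions of the Kruskal--Katona theorem in which only some subsets of each set are counted. For real $m,m'\ge r\ge t$ and $0<\phi\le1$,
\begin{equation}\label{eq:flat}
\binom{m'}r\ge\phi\binom mr\quad\text{implies}\quad\binom{m'}t\ge\phi^{t/r}\binom mt .
\end{equation}
This is trivial if $m'\ge m$, and otherwise holds because $(m'-i)/(m-i)$ decreases with $i$.

The first version tolerates the loss of a constant proportion of the subsets. It is the source of the threshold.

\begin{lemma}\label{lem:robust}
Let $r\in\{\ell,\ell+1\}$, $m\ge r$ and $0<\phi\le1$. Let $\cF\subset[n]^{(r)}$ with $|\cF|\ge\phi\binom mr$. If $\cG\subset[n]^{(t)}$ has density at least $g$ in every member of $\cF$, then
\[|\cG|\ge e^{-O(p/b)}\phi^{2p}g^{1+1/b}\binom mt .\]
\end{lemma}

\begin{proof}
We start with an inequality in one variable. Put $y_0=e^{-\Lambda}$ and $h(y)=H(y)/y$. Let $1-2p\le\bar y<1$ and $b/2\le\beta\le b$, and define
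\[\alpha=\frac{\beta\bar y}{\log(1/(1-\bar y))}\le\frac b{L-1},\qquad\Psi(y)=(y/\bar y)^\beta+\alpha\big(h(y)-h(\bar y)\big).\]
We claim that $\Psi\le1$ on $[y_0,1]$.

Since $h'(y)=y^{-2}\log(1-y)$, the derivative $\Psi'(y)$ has the sign of $\chi(\bar y)-\chi(y)$, where
\[\chi(y)=y^{-1-\beta}\log\frac1{1-y}=\sum_{i\ge1}\frac{y^{i-1-\beta}}i .\]
The function $\chi$ is strictly convex in $\log y$, tends to infinity at $0$ and $1$, and satisfies $\chi(1/2)<\chi(\bar y)$. So $\Psi$ first decreases, then increases up to $\Psi(\bar y)=1$, and then decreases. It remains to check $y_0$. Using $h(y)\le\log(e/y)$,
\[\Psi(y_0)\le2e^{-b\Lambda/2}+\frac{b(\Lambda+1)}{L-1}=\frac1{1+\eps}+o(1)<1 .\]
This proves the claim. For $y<y_0$ we have $(y/\bar y)^\beta\le1$. Hence, for all $0\le y\le1$,
\begin{equation}\label{eq:twopoint}
y(y/\bar y)^\beta\le y+\alpha yh(\bar y)-\alpha H(y)+\alpha H(y)\one_{y<y_0}.
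\end{equation}

Let $M$ be the integer with $\binom{M-1}r\le|\cF|<\binom Mr$, so that $1\le M-r\le k+2$. Write $M_i=M-i$ and $r_i=r-i$. For an $i$-set $J$, let $d(J)$ count the members of $\cF$ containing $J$, and put $D(J)=d(J)/\binom{M_i}{r_i}$.

Fix an $i$-set $J$ with $i<t$ and $d(J)>0$. Put $\bar y=r_i/M_i\ge1-2p$, and $y_v=d(v+J)/d(J)$ for $v\notin J$. Then $D(v+J)=D(J)y_v/\bar y$ and $\sum y_v=r_i$. We have the following three estimates.
\begin{itemize}
\item $\sum H(y_v)\ge\log d(J)$, by subadditivity of entropy.
\item $r_ih(\bar y)=M_iH(\bar y)\le\log\binom{M_i}{r_i}+\log(M_i+1)$.
\item Since $\sum(1-y_v)\le k+1$, at most $2(k+1)$ of the $y_v$ are below $y_0$. As $y_0\le1/k$, their entropies add up to $O(\Lambda)$.
\end{itemize}
Summing \eqref{eq:twopoint} over $v$ therefore gives
\[\sum_v y_v(y_v/\bar y)^\beta\le r_i+\alpha\big(O(\Lambda)-\log D(J)\big).\]
Put $\delta=\alpha/r_i$. Dividing by $\bar y$ and using $1+z\le e^z$, we get
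\begin{equation}\label{eq:step}
\sum_{v\notin J}D(v+J)^{1+\beta}\le M_i\,e^{O(\Lambda\delta)}D(J)^{1+\beta-\delta}.
\end{equation}

Apply \eqref{eq:step} for $i=t-1,\dots,0$ in turn, starting with $\beta=b$ and replacing $\beta$ by $\beta-\delta$ at each step. The values of $\delta$ add up to at most $2pb/L=O(p/\Lambda)$, so $\beta$ stays above $b/2$. Also $D(\emptyset)\ge1/M=e^{-O(\Lambda)}$. We obtain
\[\sum_{U\in[n]^{(t)}}D(U)^{1+b}\le e^{O(p)}\binom MtD(\emptyset)^{1+b}.\]
On the other hand, the density assumption gives $\sum_{U\in\cG}D(U)\ge g\binom MtD(\emptyset)$. By H\"older's inequality, $|\cG|\ge e^{-O(p/b)}g^{1+1/b}\binom Mt$. Now apply \eqref{eq:flat}.
\end{proof}

The second version has no error term. It is the entropy form of Lov\'asz's bound, due to Chao and Yu~\cite{CY}; we include their short argument.

\begin{lemma}\label{lem:entropy}
Let $F$ be uniform in a family of $\binom m\ell$ sets of size $\ell$, where $m\ge\ell$ is real, and let $U$ be uniform in $F^{(t)}$. Then $H(U)\ge\log\binom mt$.
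\end{lemma}

\begin{proof}
Order $F$ randomly as $X_1,\dots,X_\ell$, and put $\kappa_i=\exp H(X_i\mid X_1,\dots,X_{i-1})$. Let $X'$ equal $X_i$ with probability $\theta=1/(\kappa_{i+1}+1)$, and $X_{i+1}$ otherwise. Given $X_1,\dots,X_{i-1}$, it has the same law as $X_i$. Therefore
\[\log\kappa_i\ge H(X'\mid X_1,\dots,X_i)=H(\theta)+(1-\theta)\log\kappa_{i+1}=\log(\kappa_{i+1}+1).\]
So the ratios $\kappa_i/(m-i+1)$ that are at least $1$ form an initial segment. The product of all $\ell$ ratios is $1$. Hence the product of the first $t$, which is $e^{H(U)}/\binom mt$, is at least $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $a=|\cA|\ge1$. Define the real number $m\ge\ell$ by $a=\binom m\ell$, and put
\[K=\binom mt,\qquad R=\sum_{i\ge3}|\cG_i|\ge\max\{|\cG_3|,(s-2)|\cG_s|\}.\]
Thus $|\cB|=|\cG_2|+R$. For each $T\in\cA$ the set $[2,n]\setminus T$ is non-negative and has $\ell+1$ elements. The number of these sets is $a\ge\frac12\binom{m+1}{\ell+1}$.

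We measure the failure of the two-positive picture by the following experiment. Choose $T\in\cA$ uniformly. If $2\in T$, the experiment fails. Otherwise choose a uniform $t$-subset $U$ of $Z\setminus T$, and say that it fails if $U\notin\cG_2$. Let $u$ be the probability of failure. The conditional probability of failure given $2\notin T$ is at most $u$.

\begin{proposition}\label{prop:key}
Suppose that $L\ge(1+\eps)\sqrt{\log k}$. Then
\begin{itemize}
\item[(i)] $|\cG_2|\ge(1-o(1))K$ or $R\ge3K$;
\item[(ii)] $R\ge(1-o(1))u^{\sqrt p}K$;
\item[(iii)] $|\cG_2|\ge(1-3n\sqrt u)K$.
\end{itemize}
Consequently $|\cB|\ge(1+\frac12u^{1/4})K$.
\end{proposition}

\begin{proof}
Here $1/b=L/(1+\eps)$ and $\log n=O(L^2)$. The factor $e^{-O(p/b)}$ in Lemma~\ref{lem:robust} is $1-o(1)$, and
\begin{equation}\label{eq:gain}
\big(1-o(1/L)\big)^{1+1/b}=1-o(1),\qquad(s-2)\big(1/e-o(1)\big)^{1+1/b}\to\infty .
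\end{equation}
The second statement holds because its left side is $\exp(L-L/(1+\eps)-o(L))$.

(i) By Lemma~\ref{lem:type}, at least half of the sets $[2,n]\setminus T$ have a common type, either $2$ or $s$. Apply Lemma~\ref{lem:robust} to them with $r=\ell+1$ and $\phi=1/4$, and use \eqref{eq:gain}.

(ii) We may assume that $u>0$. Suppose first that at least $ua/2$ members of $\cA$ contain $2$. The corresponding sets $[2,n]\setminus T$ lie in $Z$, so at least $ua/4$ of them have a common type, either $3$ or $s$. Lemma~\ref{lem:robust} with $r=\ell+1$ and $\phi=u/8$ gives the claim.

Otherwise, there are at least $ua/4$ sets $F=Z\setminus T$, with $2\notin T\in\cA$, for which a proportion at least $u/4$ of the $U\in F^{(t)}$ lie outside $\cG_2$. For such $F$ and $U$, the sets $1+T$ and $2+U$ are negative and disjoint. So $F\setminus U$ is a non-negative subset of $Z$ of size $n-2k$, and it has type $3$ or $s$.

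Hence there is an $i\in\{3,s\}$ such that at least $ua/8$ sets $F$ satisfy the hypothesis of Lemma~\ref{lem:mix} with $\phi=u/8$. In each of them $\cG_i$ has density at least $c_i(u/8)^{O(pL)}$. Lemma~\ref{lem:robust} with $r=\ell$, together with \eqref{eq:gain}, gives
\[R\ge(1-o(1))(u/8)^{O(pL^2)}K\ge(1-o(1))u^{\sqrt p}K .\]

(iii) We may assume that $3n\sqrt u<1$. Condition on $2\notin T$, which leaves at least $(1-u)a$ choices of $T$. By Lemma~\ref{lem:entropy} and \eqref{eq:flat}, $H(U)\ge\log((1-u)K)$. Splitting according to whether $U\in\cG_2$, and using $H(y)\le2\sqrt y$, we also have
\[H(U)\le2\sqrt u+\log|\cG_2|+un .\]
Thus $|\cG_2|\ge(1-u)(1-2\sqrt u-un)K\ge(1-3n\sqrt u)K$.

For the last statement, suppose first that $u\le n^{-8}$. Then $3n\sqrt u\le3u^{1/4}/n$, and we add (ii) and (iii). If $u>n^{-8}$, then $u^{\sqrt p}=1-o(1)$, and (i) and (ii) give $|\cB|\ge(2-o(1))K$.
\end{proof}

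\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$.

\emph{Part (a).} Put $\psi(y)=\binom yt-\binom y\ell$ for $y\ge\ell$, so that $e_j=\psi(n-j-1)$. Write $f(y)=\binom yt$ and $\binom y\ell=f(y)c(y)$. The functions $c$, $c'$ and $f/f'$ are positive and increasing, so $\psi'/f'=1-c-c'f/f'$ is decreasing. Moreover $\psi(n-4)=\psi(n-3)$ by Pascal's rule. Hence $\psi$ increases on $[\ell,n-4]$ and is at least $\psi(n-4)$ between $n-4$ and $n-3$. In particular $e_j\ge\psi(\ell)\ge0$.

If $\gamma_j\le a\le\Gamma$, then $n-j-1\le m\le n-3$, and Proposition~\ref{prop:key} gives
\[|\cB|-a\ge\psi(m)\ge e_j .\]
It is therefore enough to prove that
\begin{equation}\label{eq:large}
a>\Gamma\quad\text{implies}\quad|\cB|-a\ge\psi(n-3).
\end{equation}
Put $S=\binom{n-2}t$. For $a>\Gamma$ we have $K\ge\binom{n-3}t=(1-o(1))S$, so it suffices to show that $|\cB|-K\ge a-\Gamma$.

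This is clear if $R\ge3K$, since $a\le\binom{n-1}t=(1+o(1))S$. Otherwise $|\cG_2|\ge(1-o(1))S$. As $\cA$ and $\cG_2$ are disjoint, it follows that $a=o(S)$.

Let $\cA_1=\cA\cap Z^{(t)}$ have density $\alpha$ in $Z$. The least eigenvalue of the normalised adjacency matrix of the Kneser graph on $Z^{(t)}$ is $-t/\ell$ (see~\cite{Lo}). So a random $t$-subset of $Z$ disjoint from a random member of $\cA_1$ lies in $\cA_1$ with probability at least
\[\alpha-\frac t\ell(1-\alpha)=\Big(1+\frac t\ell\Big)\Big(\alpha-\frac\Gamma S\Big).\]
Such an outcome is a failure, so $|\cA_1|-\Gamma\le uS$. Also $a-|\cA_1|\le ua\le uS$. Therefore
\[a-\Gamma\le\min\{2uS,o(S)\}=o(1)\,u^{1/4}S\le\tfrac12u^{1/4}K\le|\cB|-K .\]
This proves \eqref{eq:large}, and with it the lower bound in (a). For integer $j$, Lemma~\ref{lem:mirror} shows that this bound and Theorem~\ref{thm:frankl} are both attained. This gives \eqref{eq:minmax}.

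\medskip
\emph{Part (b).} Here $L\ge\log k$, so the hypothesis of (a) holds for large $L$. Let $E$ be the minimum of $\partial(a')-a'$ over the integers $\gamma\le a'\le\Gamma$. We show that
\[A(n,k,\gamma)=\binom{n-1}{k-1}+E,\qquad I(n,k,\gamma)=\binom{n-1}{k-1}-E .\]
Lemma~\ref{lem:mirror} gives one inequality in each case. Note that $E\le\partial(\Gamma)-\Gamma=\psi(n-3)=e_3$.

Consider an intersecting family in which the point $1$ is missed least often, namely $a'\ge\gamma$ times. If $a'>\Gamma$, its size is at most $\binom{n-1}{k-1}-e_3$ by Theorem~\ref{thm:frankl}. If $a'\le\Gamma$, take the complements in $[2,n]$ of the members missing $1$. They contain at least $\partial(a')$ $t$-sets $U$, and none of the sets $1+U$ is a member. So the size is at most $\binom{n-1}{k-1}-\partial(a')+a'$. This determines $I$.

For $A$, by \eqref{eq:large} it suffices to show that $|\cB|\ge\partial(a)$ when $a\le\Gamma$. If $u=0$, this is the Kruskal--Katona theorem applied to the sets $Z\setminus T$. If $u>0$, then $Z$ has a non-negative subset of size at least $n-2k$. Lemma~\ref{lem:type} then gives
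\[R\ge(1-o(1))\binom{n-2k}t\ge(1-o(1))(1-3p)^kS\ge e^{-4}K .\]
Since $\partial(a)\le\binom{\lceil m\rceil}t=(1+o(1))K$, Proposition~\ref{prop:key}(i) completes the proof.

\medskip
\emph{Part (c).} We prove the bound with $2\eps$ in place of $\eps$. By (a) we may assume that $\Lambda=\log k$, so that $1/b=(1+\eps)(\log k)/L\to\infty$. At least half of the sets $[2,n]\setminus T$ have a common type $i\in\{2,s\}$. Lemma~\ref{lem:robust} gives
\[|\cB|\ge|\cG_i|\ge e^{-(1+o(1))/b}K\ge2k^{-(1+2\eps)/L}K .\]
If $a\ge\gamma_j$, then $K\ge e_j$. So it remains to check that $|\cB|\ge2a$.

Let $\alpha$ be the density of $\cA$ in $[2,n]$. By Lemma~\ref{lem:mix} with $F=[2,n]$ and $\phi=\alpha/2$, the family $\cG_i$ has density at least $(c_i-o(1))\alpha^{1/2}$ in $[2,n]$. If $i=s$, then $|\cB|\ge(s-1)|\cG_s|\ge2a$. If $i=2$, the stronger form $(1-o(1))\alpha^{O(pL)}$ of this bound and $\cA\cap\cG_2=\emptyset$ force $\alpha=o(1)$. Hence $|\cG_2|\ge2a$.
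\end{proof}

\subsection{Sharpness of the threshold}

The idea is to spread the positive weight of $x_2$ thinly over many entries. This multiplies $|\cB|$ by about $n/k$, but it can multiply $|\cA|$ by far more.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $o(1)$ refers to $k\to\infty$, and $n/k=k^{o(1)}$. Put
\[J=\lfloor k/2\rfloor,\qquad m_0=n-1-J,\qquad r=\lfloor n/k\rfloor-2\ge2 .\]
Take $x_1=J-m_0/k$, followed by $m_0$ entries equal to $1/k$ and $J$ entries equal to $-1$. The total is zero and $x_1$ is the largest entry. A member of $\cB$ cannot use an entry $-1$, so $|\cB|=\binom{m_0}k$.

If $T\in[2,n]^{(t)}$ contains exactly $J-r$ of the entries $-1$, then
\[x(1+T)<r+1-m_0/k<0 .\]
Hence
\[|\cA|\ge\binom Jr\binom{m_0}{t-J+r}\ge\binom Jr\binom{m_0}{k-J}=\binom Jr\binom{m_0}\ell .\]
Let
\[d=\bigg\lfloor\frac{\log\binom Jr}{\log(2n/k)}\bigg\rfloor,\qquad j=J-d,\qquad m=m_0+d=n-j-1 .\]
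Since $d=k^{o(1)}$, we have $3\le j\le k$. For integers $m_0\le y<m$, increasing $y$ by one multiplies $\binom y\ell$ by at most $2n/k$, and multiplies $\binom yt$ by at least $e^{t/n}$. Therefore $|\cA|\ge\binom m\ell=\gamma_j$ and
\[|\cB|\le\frac nk\binom{m_0}t\le e^{L-dt/n}\binom mt .\]

Now $\log\binom Jr\ge(1-o(1))r\log k$ and $rk/n\ge1-3e^{-L}\ge1/4$, so
\[\frac{dt}n\ge(1-o(1))(1-3e^{-L})\frac{\log k}{L+1}-1 .\]
The right side exceeds $L$. This is clear if $L\le(\log k)^{1/4}$. Otherwise it equals $(1-o(1))(\log k)/L$, and we use $L\le(1-\eps)\sqrt{\log k}$.

Thus $|\cB|-|\cA|<\binom mt-\gamma_j=e_j$, which gives $A(n,k,\gamma_j)<\binom{n-1}{k-1}+e_j$. Adding the bound of Theorem~\ref{thm:frankl} completes the proof.
\end{proof}

When $L\to\infty$ and $L=o(\sqrt{\log k})$, the same example gives $|\cB|-|\cA|\le k^{-(1-o(1))/L}e_j$. So the exponent in Theorem~\ref{thm:main}(c) is also sharp. We have not determined whether the condition $n\ge k^2$ in part (b) can be weakened to the condition in part (a).

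\end{document}
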